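\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}

\begin{document}

\title{Optical conductance fluctuations: surface vertices and a lower bound for arbitrary shape, absorption and internal reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The frequency correlation of the optical conductance $T$ is calculated for a diffusive medium of arbitrary shape, with arbitrary absorption and partially reflecting surfaces. The calculation is done in a many-mode random wave model, for which the covariance and the Gaussian statistics are proved. A reflecting surface carries interference vertices that are missing from the existing optical theory. They reverse its prediction for a wire: between two strong mirrors the variance rises from $2/15$ to $1/4$ instead of falling to zero. In a slab they produce a logarithmic frequency tail. From the diffusion limit of the result we prove that, for every shape, absorption profile and surface, ${\rm var}\,T/\langle T\rangle^2\ge 1/(96g_0^2)$, where $g_0$ is the conductance of the sample without absorption and mirrors. For transparent surfaces the constant improves to $2/45$, one third of the value for a lossless wire.
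\end{abstract}
\maketitle

\section{Introduction}

The optical conductance $T$ of a random medium is its transmission summed over all incoming and outgoing channels. Its electronic counterpart fluctuates from sample to sample by an amount of order unity \cite{ucf}, with variance $2/15$ in a wire. In optics these fluctuations give the weakest of the three speckle correlations $C_1$, $C_2$, $C_3$ \cite{feng},
\begin{equation}
C_3=C/\langle T\rangle^2,\qquad C={\rm cov}\,[T(\omega_1),T(\omega_2)].
\end{equation}
They have been observed with light \cite{scheffold}. Optical samples absorb, however, and their surfaces reflect. One would like to know how far these effects can suppress $C_3$.

Van Rossum, Nieuwenhuizen and Vlaming \cite{rnv} extended the Landauer calculation of Kane, Serota and Lee \cite{ksl} to this situation; see also the review \cite{rmp}. They expressed $C$ for a homogeneous slab as a double integral over two interference vertices in the bulk. Internal reflection enters their formula only through the boundary condition on the diffusons. They concluded that absorption and reflection both lower the fluctuations considerably.

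Other results cover special cases. Brouwer \cite{brouwer} solved the uniformly absorbing wire with transparent ends at one frequency. There $C_3$ goes from $2/(15g_0^2)$ at weak absorption to $1/(8g_0^2)$ at strong absorption, with $g_0$ the lossless conductance. Without absorption, non-ideal contacts have been treated for a chain of random matrices \cite{iwz}, a cavity \cite{bb}, a constriction \cite{bm} and a double barrier \cite{mb}. Networks of cavities were studied in Ref.~\cite{kb}. The closest general method is the circuit theory of Nazarov and of Campagnano and Nazarov \cite{cn}, which writes the fluctuations as a determinant around a saddle point.

The present work has two aims. The first is an explicit formula for $C$ that includes shape, absorption, frequency shift and surface reflection together. It is given in Eq.~(\ref{main}) for a network and in Eq.~(\ref{cont}) for a continuous medium. Its bulk part, specialized to a slab, is the result of Ref.~\cite{rnv}. Its surface part is absent there, although it is of the same order.

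The second aim is a bound that holds for all samples. At equal frequencies we show that Eq.~(\ref{cont}) implies
\begin{equation}\label{floor}
C_3\ge\frac{1}{96\,g_0^2}\quad\mbox{(reflecting surfaces)},\qquad
C_3\ge\frac{2}{45\,g_0^2}\quad\mbox{(transparent surfaces)}.
\end{equation}
Here $g_0$ is the conductance of the same sample with absorption and mirrors removed. The shape, the local scattering strength, the absorption profile and the surface transmissions are arbitrary. We know of no earlier bound of this generality.

Section \ref{model} defines the model and its diffusons. In Sec.~\ref{sum} the leading diagrams are summed, and in Sec.~\ref{vert} the vertices are extracted. The bounds are proved in Sec.~\ref{bound}. Wires and slabs are treated in Sec.~\ref{appl}, which is followed by a discussion.

\section{Diffuse transport in a many-mode network}\label{model}

We use an orbital model of the type introduced in Refs.~\cite{wegner,iwz}. The medium consists of cells $x$, which form a finite connected graph with link weights $c_{xy}=c_{yx}\ge0$. Put
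\begin{equation}
(\Delta f)_x=\sum_yc_{xy}(f_y-f_x),\qquad B=1+\epsilon\Delta ,
\end{equation}
with $\epsilon$ so small that $B$ is invertible and has non-negative entries. Each cell holds $N$ modes. They are coupled by a real symmetric matrix $H$ with independent centered Gaussian entries,
\begin{equation}
\langle H_{ij}^2\rangle=(1+\delta_{ij})s_{ij},\qquad s_{ij}=B_{xy}/N\quad(i\in x,\ j\in y).
\end{equation}

The external channels come in finitely many groups $l$, each belonging to the input or to the output. Group $l$ is attached, with strength $\lambda_l>0$, to its own set of $\lfloor\epsilon N\nu_l\rfloor$ modes in a cell $x(l)$. Let $\Gamma_{\rm in}$ and $\Gamma_{\rm out}$ be the diagonal matrices of these strengths. With an absorption rate $a_x>0$ in each cell,
\begin{equation}
G=[2\epsilon\omega+i\epsilon a+i\Gamma_{\rm in}+i\Gamma_{\rm out}-H]^{-1},\qquad
T(\omega)=4\tr\Gamma_{\rm out}G\,\Gamma_{\rm in}G^\dagger .
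\end{equation}
We first take $N\to\infty$, which is the metallic limit. We then take $\epsilon\to0$, so that a wave is fully mixed before it leaves a cell. Lossless samples are obtained by letting $a\to0$ at the end.

The surface transmission of a channel and the weight of its group are
\begin{equation}
\tau_l=4\lambda_l/(1+\lambda_l)^2,\qquad \gamma_l=\nu_l\tau_l/4 .
\end{equation}
A sum over $l$ in a quantity attached to cell $x$ runs over the groups at $x$. The diffusion operator and the internal diffuson are
\begin{equation}
\cD=-\Delta+a+\sum_l\gamma_l,\qquad D=(\cD+i\Omega)^{-1},\qquad\Omega=\omega_2-\omega_1 .
\end{equation}
The incoming diffuson $u$ and the outgoing diffuson $v$ solve
\begin{equation}\label{uv}
\cD u=\sum_l\gamma_lu_l,\qquad \cD v=\sum_l\gamma_lv_l ,
\end{equation}
where $(u_l,v_l)=(1,0)$ on the input and $(0,1)$ on the output. We write $\nabla_{xy}f=f_y-f_x$ for the difference along a link and $\nabla_lf=f_l-f_{x(l)}$ for the jump at the surface. Finally,
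\begin{equation}
w_{xy}=\nabla_{xy}u\,\nabla_{xy}v,\qquad w_l=\nabla_lu\,\nabla_lv,\qquad
t=\sum_{l\in{\rm out}}\gamma_lu_{x(l)} .
\end{equation}

\section{Summation of the leading diagrams}\label{sum}

In this section $N\to\infty$ at fixed $\epsilon$. Gaussian limits and covariances of this kind are familiar in random matrix theory \cite{clt}. We give a short proof of the form needed here, using the interpolation method of Ref.~\cite{chatterjee}.

Introduce commuting sources $\alpha,\beta$, and discard $\alpha^2$ and $\beta^2$. All expansions in the sources then terminate. Let $\sigma_z$ and $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$ act on the retarded and advanced components. For a mode $i$ in cell $x$ define
\begin{equation}
Y_i=\lambda_i\Lambda_i+\epsilon E_x,\qquad E_x=a_x\sigma_z-2i\omega .
\end{equation}
Here $\Lambda=\sigma_z+2\alpha\sigma_+$ on the input, $\Lambda=\sigma_z+2\beta\sigma_-$ on the output, and $\lambda_i=0$ for an uncoupled mode. Note that $\Lambda^2=1$. By the formula for a block determinant, $T$ is the coefficient of $\alpha\beta$ in $\ln\det(Y+iH)$.

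Let $R=(Y+iH)^{-1}$, with $2\times2$ blocks $R_{ij}$. Since $a>0$, each coefficient of $R$ in the sources has an operator norm bounded uniformly in $H$ and $N$. The Gaussian Poincar\'e inequality,
${\rm var}\,f\le\sum_{i\le j}\langle H_{ij}^2\rangle\langle|\partial f/\partial H_{ij}|^2\rangle$,
then gives two estimates. A single element of $R$ has variance $O(N^{-1})$. A trace of a product of resolvents and bounded matrices, divided by $N$, has variance $O(N^{-2})$.

\subsection{One resolvent}

Gaussian integration by parts gives
\begin{equation}
i\langle(HR)_{ij}\rangle=\sum_ks_{ik}\langle R_{kk}R_{ij}+R_{ki}R_{kj}\rangle .
\end{equation}
The last term is $O(1/N)$. By symmetry $\langle R_{ii}\rangle$ depends only on the cell and the group of $i$. Every limit point $P_i$ of it therefore obeys
\begin{equation}\label{dyson}
P_i=(Y_i+\Sigma_x)^{-1},\qquad \Sigma_x=\sum_yB_{xy}\,{\rm av}_yP ,
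\end{equation}
where ${\rm av}_y$ is the average over the modes of cell $y$.

For two such solutions $P,P'$, possibly with different frequencies and sources, define an operator on $2\times2$ matrices $X_x$ by
\begin{equation}
(AX)_x={\rm av}_x\,(P_iX_xP_i') .
\end{equation}
Without sources $P_i={\rm diag}(p_i,-p_i^*)$ with $\re p_i\ge0$. Put $r_x={\rm av}_x\re p$. Equation (\ref{dyson}) gives
$\re p_i=|p_i|^2[\lambda_i+\epsilon a_x+(Br)_x]$, and hence $r_x>({\rm av}_x|p|^2)(Br)_x$. By the Cauchy--Schwarz inequality,
\begin{equation}
({\rm av}_x|pp'|)\,(B\sqrt{rr'})_x<\sqrt{r_xr'_x}.
\end{equation}
Thus $AB$ has spectral radius below one at zero sources. It follows that $1+\theta AB$ is invertible for $0\le\theta\le1$, with or without sources.

For two solutions with the same parameters, the difference of the cell averages is annihilated by $1+AB$. The limit point is therefore unique, and $R_{ii}\to P_i$ in mean square.

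\subsection{Two resolvents}

Let $\tilde H$ be an independent copy of $H$, and $H'=\theta H+\sqrt{1-\theta^2}\,\tilde H$. For smooth functions with bounded derivatives, the Gaussian covariance identity states that
\begin{equation}\label{covid}
{\rm cov}(f,g)=\langle\Theta\rangle,\qquad
\Theta=\int_0^1d\theta\sum_{i\le j}\langle H_{ij}^2\rangle\,
\frac{\partial f}{\partial H_{ij}}(H)\,\frac{\partial g}{\partial H_{ij}}(H') .
\end{equation}
Apply it to the two logarithms, with parameters $(\omega_1,\alpha_1,\beta_1)$ and $(\omega_2,\alpha_2,\beta_2)$. If $R'$ is the second resolvent, evaluated at $H'$, then
\begin{equation}\label{Theta}
\Theta=-\int_0^1d\theta\sum_{ij}s_{ij}\,\tr R_{ij}\,(\tr R'_{ji}+\tr R'_{ij}).
\end{equation}

For the first term, define the ladder ${\cal L}_{xy}X=N^{-1}\sum_{i\in x,j\in y}\langle R_{ij}XR'_{ji}\rangle$. Multiply $Y_iR_{ij}+i(HR)_{ij}=\delta_{ij}$ on the right by $XR'_{ji}$ and integrate by parts:
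\begin{align}
&\Big\langle\Big(Y_i+\sum_ks_{ik}R_{kk}\Big)R_{ij}XR'_{ji}\Big\rangle
+\theta\sum_ks_{ik}\langle R_{kj}XR'_{jk}R'_{ii}\rangle\nonumber\\
&\qquad=\delta_{ij}X\langle R'_{ii}\rangle
-\sum_ks_{ik}\langle R_{ki}R_{kj}XR'_{ji}+\theta R_{kj}XR'_{ji}R'_{ki}\rangle .
\end{align}
Now multiply on the left by $P_i/N$ and sum over $i\in x$, $j\in y$. The last sum becomes $N^{-2}$ times traces of products of bounded matrices, so it is $O(1/N)$. In the other terms the diagonal elements can be replaced by their limits. We find $(1+\theta AB){\cal L}=A+o(1)$.

The first term of Eq.~(\ref{Theta}) thus has the limiting mean
$-\int_0^1d\theta\,\Tr B(1+\theta AB)^{-1}A=-\ln\det(1+AB)$.
The second term has the same form with $R'$ transposed. Consequently
\begin{equation}\label{logdet}
\lim_{N\to\infty}C=-[\xi_1\xi_2]\,\big\{\ln\det(B^{-1}+A)+\ln\det(B^{-1}+A^{c})\big\},\qquad\xi_k=\alpha_k\beta_k .
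\end{equation}
The bracket extracts a coefficient, and $A^c$ is $A$ with $P'$ transposed. These are the diffuson and cooperon contributions.

The same argument gives the distribution. Let $f$ be a centered real linear combination of conductances at finitely many frequencies. Equation (\ref{covid}) gives
$\partial_\eta\langle e^{i\eta f}\rangle=-\eta\langle\Theta e^{i\eta f}\rangle$, with $\Theta$ formed from $f$ and $f$. Since ${\rm var}\,\Theta=O(N^{-2})$, we may replace $\Theta$ by its mean. The centered conductances are therefore jointly Gaussian in the limit.

\section{Interference vertices in the bulk and at the surface}\label{vert}

\subsection{Elimination of the fast modes}

We now let $\epsilon\to0$. Equation (\ref{dyson}) reads
\begin{equation}\label{dy2}
B^{-1}\Sigma=(\Sigma+\epsilon E)^{-1}+\epsilon\sum_l\nu_l\big[(\Sigma+\epsilon E+\lambda_l\Lambda_l)^{-1}-(\Sigma+\epsilon E)^{-1}\big].
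\end{equation}
Its solution is analytic at $\epsilon=0$. Without sources this follows from the implicit function theorem for diagonal matrices near $\sigma_z$, together with uniqueness. The terms in $\alpha$ and $\beta$ are off-diagonal. They obey linear equations with right-hand side $O(\epsilon)$ and matrix $\epsilon[\cD+O(\epsilon)]$, by the source-free case of Eq.~(\ref{blocks}) below. The term in $\alpha\beta$ is diagonal, and its matrix is $2+O(\epsilon)$.

Write $\Sigma=n+\epsilon d+O(\epsilon^2)$. The first two orders of Eq.~(\ref{dy2}) are $n^2=1$ and
\begin{equation}\label{first}
d+ndn=\Delta n-nEn+\sum_l\nu_l\big[(n+\lambda_l\Lambda_l)^{-1}-n\big].
\end{equation}
The condition $n^2=1$ implies, for some functions $u$ and $v$,
\begin{equation}
n=\begin{pmatrix}1-2\xi uv&2\alpha u\\2\beta v&-1+2\xi uv\end{pmatrix}=U\sigma_zU^{-1},\qquad
U=e^{-\alpha u\sigma_++\beta v\sigma_-},
\end{equation}
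where $\xi=\alpha\beta$. Direct multiplication gives $\{n_x,n_y\}=2-4\xi w_{xy}$ and $\{n,\Lambda_l\}=2-4\xi w_l$. Hence
\begin{equation}\label{inv}
(n+\lambda_l\Lambda_l)^{-1}=\frac{n+\lambda_l\Lambda_l}{(1+\lambda_l)^2(1-\tau_l\xi w_l)} .
\end{equation}

The left side of Eq.~(\ref{first}) commutes with $n$, so the right side does too. To first order in the sources this condition is Eq.~(\ref{uv}), which identifies $u$ and $v$ as the external diffusons. The upper right entry of $R_{ii}$ is $2\alpha(G\Gamma_{\rm in}G^\dagger)_{ii}$. Comparing it with Eq.~(\ref{inv}) on the output gives
\begin{equation}
\langle T\rangle/(4\epsilon N)\to t .
\end{equation}

At $\epsilon=0$ the operator $B^{-1}+A$ is $X\mapsto X+n_1Xn_2$, where the subscripts label the two frequencies. It equals $2$ on half of the modes and vanishes on the slow modes, defined by $n_1Xn_2=-X$. Let $\Pi$ project on the slow modes. Up to a factor independent of the sources, the determinant in Eq.~(\ref{logdet}) is $\det\cH+O(\epsilon)$, where $\epsilon\cH$ is the first-order term projected by $\Pi$.

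An uncoupled mode has $P=n-\epsilon n(d+E)n+O(\epsilon^2)$. Only the part of $d+E$ that commutes with $n$ survives the projection, and this part is fixed by Eq.~(\ref{first}). The result is
\begin{align}
\cH X&=\Pi\Big\{-\Delta X+\rho_1X+X\rho_2+\sum_l\nu_l\big[X+(n_1+\lambda_l\Lambda_{l1})^{-1}X(n_2+\lambda_l\Lambda_{l2})^{-1}\big]\Big\},\label{slow}\\
\rho&=\tfrac14\Big\{n,\ \Delta n+E+\sum_l\nu_l\big[(n+\lambda_l\Lambda_l)^{-1}-n\big]\Big\}.
\end{align}

\subsection{The vertices}

Write the slow modes as $X=U_1(X^+\sigma_++X^-\sigma_-)U_2^{-1}$. There are three kinds of contribution to $(\cH X)^+_x$.

Absorption and frequency contribute
\begin{equation}
[a_x+i\Omega-(\xi_1+\xi_2)a_xu_xv_x]X_x^+ .
\end{equation}

For a link, put $I_{xy}=u_xv_y-u_yv_x$. Suppressing the link indices,
\begin{equation}
U_x^{-1}U_y=\begin{pmatrix}1+\xi(I-w)/2&-\alpha\nabla u\\ \beta\nabla v&1-\xi(I+w)/2\end{pmatrix}.
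\end{equation}
The link therefore contributes
\begin{equation}
c_{xy}\Big\{[1-(\xi_1+\xi_2)w]X_x^+-\prod_{k=1,2}\big[1+\tfrac12\xi_k(I-w)\big]X_y^++\alpha_1\alpha_2(\nabla u)^2X_y^-\Big\}.
\end{equation}

For a group of channels, split $\Lambda=(1-2\xi w_l)n+\Lambda^\perp$. Here
$U^{-1}\Lambda^\perp U=2\alpha\nabla_lu\,\sigma_++2\beta\nabla_lv\,\sigma_-$.
The coefficient of $n$ in Eq.~(\ref{inv}) is then $(1+b)/2$, with
$b=(1-\lambda_l)/[(1+\lambda_l)(1-\tau_l\xi w_l)]$.
The terms of Eq.~(\ref{slow}) without $\Lambda^\perp$, including those in $\rho$, add up to $\nu_l(1-b_1b_2)X/4$. Terms with a single $\Lambda^\perp$ are removed by $\Pi$. Using $(1-\lambda_l)^2/(1+\lambda_l)^2=1-\tau_l$, we obtain the contribution
\begin{equation}
\gamma_l\big[1-(1-\tau_l)(\xi_1+\xi_2)w_l-\tau_l(1-\tau_l)\xi_1\xi_2w_l^2\big]X_x^+
+\gamma_l\tau_l\,\alpha_1\alpha_2(\nabla_lu)^2X_x^- .
\end{equation}

To collect the terms, define the symmetric vertex matrices
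\begin{align}
W^{fg}_{xy}&=c_{xy}\nabla_{xy}f\,\nabla_{xy}g+\delta_{xy}\sum_l\gamma_l\tau_l\nabla_lf\,\nabla_lg,\\
V_{xy}&=-\tfrac12c_{xy}w_{xy}+\delta_{xy}\Big[\sum_zc_{xz}w_{xz}+a_xu_xv_x+\sum_l\gamma_l(1-\tau_l)w_l\Big].
\end{align}
Also let ${\cal I}_{xy}=c_{xy}I_{xy}/2$, which is antisymmetric, and
$Z_{xy}=\frac14c_{xy}(I_{xy}-w_{xy})^2+\delta_{xy}\sum_l\gamma_l\tau_l(1-\tau_l)w_l^2$. Then
\begin{equation}\label{blocks}
\cH^{++}=\cD+i\Omega-(\xi_1+\xi_2)(V+{\cal I})-\xi_1\xi_2Z,\qquad
\cH^{+-}=\alpha_1\alpha_2W^{uu}.
\end{equation}
In the same way $\cH^{-+}=\beta_1\beta_2W^{vv}$, and $\cH^{--}$ follows from $\cH^{++}$ by reversing the signs of $I$ and $\Omega$.

For the cooperon, transposition interchanges $\alpha_2u$ and $\beta_2v$. This reverses the sign of $I$ wherever it accompanies $\xi_2$. The off-diagonal blocks become $\alpha_1\beta_2W^{uv}$ and $\beta_1\alpha_2W^{uv}$.

It remains to expand the two logarithms to second order. The two $++$ blocks give
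\begin{equation}
\Tr D(V+{\cal I})D(V+{\cal I})+\Tr D(V+{\cal I})D(V-{\cal I})=2\Tr DVDV ,
\end{equation}
because $DVD$ is symmetric. In the terms with one diffuson, the link factors add up to $(w^2-Iw)/2$, and the antisymmetric part $Iw$ drops out. The $--$ blocks give the complex conjugates. Adding the off-diagonal blocks, we have proved that
\begin{align}\label{main}
\lim_{\epsilon\to0}\lim_{N\to\infty}C={}&\Tr DW^{uu}D^*W^{vv}+\Tr DW^{uv}D^*W^{uv}+4\re\Tr DVDV\nonumber\\
&+4\re\sum_l\gamma_l\tau_l(1-\tau_l)w_l^2D_{x(l)x(l)}+\re\sum_{x,y}c_{xy}w_{xy}^2D_{xy}.
\end{align}
This holds for every network, absorption profile and set of surface transmissions. No divergent term had to be subtracted.

\subsection{Continuous medium}

Equation (\ref{main}) is unchanged when $c$, $a$, $\gamma$ and $\Omega$ are multiplied by a common factor. We choose this factor so that $t=\langle T\rangle$.

In the diffusion limit the sums become integrals, and $\cD=-\nabla\cdot\sigma\nabla+a$, with $\sigma$ the local conductivity. The surfaces impose $\sigma\partial_nu=\gamma[u]$, $\sigma\partial_nv=\gamma[v]$ and $\sigma\partial_nD=-\gamma D$. Here $[f]$ is the outside value minus the inside value. No flux crosses the side walls. A surface element is described by three sums over its channels, taken per unit area:
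\begin{equation}
\gamma=\sum\tau,\qquad\gamma\mu=\sum\tau^2,\qquad\gamma\mu'=\sum\tau^3,\qquad 0\le\mu'\le\mu\le1 .
\end{equation}
The last term of Eq.~(\ref{main}) scales as the cell size to the power $4-d$ in $d=2,3$ dimensions, up to a logarithm, and as its square for $d=1$. It therefore disappears. With $\delta_S$ the surface delta function, we get
\begin{align}
W^{fg}&=2\sigma\nabla f\cdot\nabla g+\mu\gamma[f][g]\,\delta_S,\qquad
V=\sigma\nabla u\cdot\nabla v+auv+(1-\mu)\gamma[u][v]\,\delta_S,\label{cv}\\
C&=\iint|D({\bf r},{\bf r}')|^2\big[W^{uu}({\bf r})W^{vv}({\bf r}')+W^{uv}({\bf r})W^{uv}({\bf r}')\big]\nonumber\\
&\quad+4\re\iint D({\bf r},{\bf r}')^2\,V({\bf r})V({\bf r}')
+4\re\oint(\mu-\mu')\gamma[u]^2[v]^2D({\bf r},{\bf r}).\label{cont}
\end{align}

For a slab at fixed transverse momentum this limit is elementary. The diffusons solve one-dimensional difference equations with constant coefficients and converge uniformly, and the traces are Riemann sums. For other shapes we make the usual replacement of sums by integrals without a separate convergence proof. Some surface terms need the cell size as a cutoff; they are examined in Sec.~\ref{slab}.

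\section{Lower bound on the fluctuations}\label{bound}

In this section $\Omega=0$. The operator $D$ is then positive and has a positive kernel. All four terms of Eq.~(\ref{cont}) are non-negative, so that $C\ge C_a+C_b+C_c$ with
\begin{equation}
C_a=\Tr DW^{uu}DW^{vv},\qquad C_b=\Tr(DW^{uv})^2,\qquad C_c=4\Tr(DV)^2 .
\end{equation}
The sample is bounded and connected, and its input and output are separated. The functions $\sigma>0$, $a\ge0$, $\gamma$ and $\mu$ are arbitrary, apart from the regularity needed for partial integration.

Let $\phi$ solve $\nabla\cdot\sigma\nabla\phi=0$, with $\phi=0$ on the input, $\phi=1$ on the output and no flux through the walls. The bare conductance is $g_0=\int\sigma|\nabla\phi|^2$.

Absorption spoils the conservation of intensity. The current
\begin{equation}
{\bf J}=\sigma(u\nabla v-v\nabla u)
\end{equation}
is nevertheless free of divergence, and it carries the flux $t$ from input to output. Both proofs rest on this fact.

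\subsection{Reflecting surfaces}

Let $\gamma$ be finite, so that $u>0$ up to the boundary. Introduce the form
\begin{equation}
\cE(f,g)=\int(\sigma\nabla f\cdot\nabla g+afg)+\oint\gamma fg .
\end{equation}
The diffusion equations say that $\cE(u,f)=\oint_{\rm in}\gamma f$ and $\cE(v,f)=\oint_{\rm out}\gamma f$ for all $f$. Put $j=\gamma v$ on the input and $j=\gamma u$ on the output. Subtracting $\cE(u,vf)$ from $\cE(v,uf)$ gives
\begin{equation}\label{gauss}
\int{\bf J}\cdot\nabla f=\oint_{\rm out}jf-\oint_{\rm in}jf,\qquad \oint_{\rm in}j=\oint_{\rm out}j=t .
\end{equation}
We abbreviate
\begin{equation}
h=uv,\qquad p=\sigma|\nabla u|^2,\qquad q=\sigma|\nabla v|^2,\qquad e=\cE(h,h).
\end{equation}
The proof bounds $e$ from below by the conductance and from above by the fluctuations.

\emph{Lower bound on $e$.} Subtracting $\cE(u,uv^2)$ or $\cE(v,u^2v)$ from $\cE(h,h)$ yields
\begin{equation}\label{e}
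e=\int u^2q+\oint_{\rm in}jh=\int v^2p+\oint_{\rm out}jh .
\end{equation}
We have $|{\bf J}|^2/\sigma\le2(u^2q+v^2p)$, and $t=\int{\bf J}\cdot\nabla\phi$ by Eq.~(\ref{gauss}). The Cauchy--Schwarz inequality then gives
\begin{equation}\label{thomson}
e\ge\frac14\int\frac{|{\bf J}|^2}{\sigma}\ge\frac{t^2}{4g_0}.
\end{equation}
The last step is Thomson's principle.

\emph{An identity for the diagram with two vertices.} Define $\chi$ by $u\chi=2D(vp)$, so that $\cE(u\chi,f)=2\int vpf$. Consider
\begin{equation}\label{S}
S=\int\chi u^2q=2\iint(vp)({\bf r})\,D({\bf r},{\bf r}')\,(uq)({\bf r}') .
\end{equation}
The choice $f=v$ gives $\oint_{\rm out}j\chi=2\int v^2p$. By Eq.~(\ref{e}),
\begin{equation}\label{mean}
\oint_{\rm out}j\,(\chi/2+h)=e .
\end{equation}
Next choose $f=v\chi$. Expanding the gradients shows that
\[
\cE(u\chi,v\chi)=\cE(u,v\chi^2)+\int\sigma h|\nabla\chi|^2+\frac12\int{\bf J}\cdot\nabla\chi^2 .
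\]
With Eq.~(\ref{gauss}) this becomes
\begin{equation}\label{en}
\int\chi v^2p=\frac12\int\sigma h|\nabla\chi|^2+\frac14\oint j\chi^2 ,
\end{equation}
where $\oint$ covers both surfaces. Furthermore $u^2q-v^2p={\bf J}\cdot\nabla h$. Equation (\ref{gauss}) with $f=\chi h$ therefore gives
\begin{equation}\label{diff}
S-\int\chi v^2p=\oint_{\rm out}j\chi h-\oint_{\rm in}j\chi h-\int h\,{\bf J}\cdot\nabla\chi .
\end{equation}
Add Eqs.~(\ref{en}) and (\ref{diff}) and complete the squares:
\begin{align}
S+K&=\frac12\int\sigma h\,|\nabla\chi-{\bf J}/\sigma|^2+\oint_{\rm in}j(\chi/2-h)^2+\oint_{\rm out}j(\chi/2+h)^2,\\
K&\equiv\frac12\int\frac{h|{\bf J}|^2}{\sigma}+\oint jh^2 .
\end{align}
We keep only the integral over the output. Equation (\ref{mean}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{key}
S+K\ge e^2/t .
\end{equation}

\emph{Upper bounds on $S$ and $K$.} We have $C_a\ge4\iint D^2p({\bf r})q({\bf r}')$. Equations (\ref{S}) and (\ref{e}) then imply
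\begin{equation}\label{Sb}
S\le\sqrt{C_a}\,\Big(\int v^2p\int u^2q\Big)^{1/2}\le e\sqrt{C_a}.
\end{equation}
To bound $K$, note that $\gamma[u][v]=\gamma h-j$ on both surfaces. The parameter $\mu$ cancels from the sum
\begin{equation}
V+W^{uv}=3\sigma\nabla u\cdot\nabla v+ah+(\gamma h-j)\delta_S .
\end{equation}
The relation $\cE(u,vh^2)+\cE(v,uh^2)=\oint jh^2$ reads
\begin{equation}
2\int\big(h^2\sigma\nabla u\cdot\nabla v+\sigma h|\nabla h|^2+ah^3\big)+2\oint\gamma h^3=\oint jh^2 .
\end{equation}
We use it to eliminate $a$ and $\gamma$. Since $|{\bf J}|^2/\sigma=\sigma|\nabla h|^2-4h\sigma\nabla u\cdot\nabla v$, the outcome is
\begin{equation}
-2\int(V+W^{uv})h^2=\int\frac{h|{\bf J}|^2}{\sigma}+\int\sigma h|\nabla h|^2+\oint jh^2\ \ge K .
\end{equation}
The ratio $e^{-1}\int Vh^2$ is a normalized diagonal matrix element of $D^{1/2}VD^{1/2}$. Its square is therefore at most $\Tr(DV)^2$. The same holds for $W^{uv}$, and so
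\begin{equation}\label{Kb}
K\le e\,(2\sqrt{C_b}+\sqrt{C_c}).
\end{equation}

Equations (\ref{key}), (\ref{Sb}) and (\ref{Kb}) give $e/t\le\sqrt{C_a}+2\sqrt{C_b}+\sqrt{C_c}\le\sqrt{6C}$. With Eq.~(\ref{thomson}) we conclude that
\begin{equation}
C\ge\frac{e^2}{6t^2}\ge\frac{t^2}{96\,g_0^2},
\end{equation}
which is the first bound in Eq.~(\ref{floor}). Only one matrix element was used for each of $C_a$, $C_b$ and $C_c$. These three elements are finite without a cutoff, so the bound does not rely on short-distance contributions.

\subsection{Transparent surfaces}

For $\gamma=\infty$ the surface vertices vanish. The functions $u\phi$ and $v(1-\phi)$ are now zero on both surfaces. Applying $\cD$ to them shows that
\begin{equation}\label{two}
D(\sigma\nabla u\cdot\nabla\phi)=-\tfrac12u\phi,\qquad D(\sigma\nabla v\cdot\nabla\phi)=\tfrac12v(1-\phi).
\end{equation}

Consider the tensor $\Xi=D({\bf r},{\bf r}')\,\nabla u({\bf r})\otimes\nabla v({\bf r}')$, with scalar products weighted by $\sigma({\bf r})\sigma({\bf r}')$. Let $\Xi_\pm$ be its even and odd parts under exchange of the two points together with their vector indices. Then $C_a=4(\|\Xi_+\|^2+\|\Xi_-\|^2)$ and $C_b=4(\|\Xi_+\|^2-\|\Xi_-\|^2)$. Since $C_b\ge0$,
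\begin{equation}
C\ge C_a+\tfrac47C_b=4\big(\tfrac{11}7\|\Xi_+\|^2+\tfrac37\|\Xi_-\|^2\big).
\end{equation}

With $\phi'=\phi({\bf r}')$, take the test tensor
$\Psi=-[\phi^2(1-\phi)+\phi'(1-\phi')^2]\,\nabla\phi\otimes\nabla'\phi'$.
Equation (\ref{two}) and the conservation of ${\bf J}$ give
\begin{equation}
(\Xi,\Psi)=\frac12\int\phi^2(1-\phi)^2\,{\bf J}\cdot\nabla\phi=\frac t{60}.
\end{equation}
For any function $f$ one has $\int\sigma|\nabla\phi|^2f(\phi)=g_0\int_0^1f$. This gives $\|\Psi_+\|^2=11g_0^2/360$ and $\|\Psi_-\|^2=g_0^2/420$. By the Cauchy--Schwarz inequality,
\begin{equation}
\Big(\frac t{60}\Big)^2\le\frac C4\Big(\frac7{11}\cdot\frac{11}{360}+\frac73\cdot\frac1{420}\Big)g_0^2=\frac{Cg_0^2}{160}.
\end{equation}
This is the second bound in Eq.~(\ref{floor}).

\section{Application to wires and slabs}\label{appl}

Consider a homogeneous sample $0<z<L$. For scalar waves with wave number $k$ and mean free path $\ell$, one has $\sigma=k^2\ell/3\pi$ and $a=\sigma\kappa^2$, with $\kappa$ the inverse absorption length. The extrapolation length is $z_0=\sigma/\gamma$. This identification requires $z_0\gg\ell$, which is also the condition for $z_0/L$ to remain finite in the diffusion limit.

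At a large index ratio $m$, a channel with external angle $\vartheta$ has $\tau\simeq4\cos\vartheta/m$. Averaging with the weight $\cos\vartheta\,d\cos\vartheta$ gives $z_0\simeq m^3\ell/2$ and $\mu\simeq3/m$. A strong dielectric mirror thus corresponds to $\mu=\mu'=0$.

From here on we rescale to $\sigma=1$, so that $\Omega$ is the frequency difference divided by the diffusion constant. Then $C=\sum_QF(Q)$, where the diffuson at transverse momentum $Q$ has the decay rate $M=(Q^2+\kappa^2+i\Omega)^{1/2}$. In the bulk $W^{fg}=2f'g'$ and $V=(uv)''/2$. If all surface terms are dropped, Eq.~(\ref{cont}) becomes
\begin{align}\label{bulk}
F_{\rm bulk}=\iint dz\,d\tilde z\,\Big\{&4|D|^2\big[u'^2(z)v'^2(\tilde z)+(u'v')(z)(u'v')(\tilde z)\big]\nonumber\\
&+\re D^2\,(uv)''(z)(uv)''(\tilde z)\Big\}.
\end{align}
This is the main formula of Ref.~\cite{rnv}, whose diffusons are $4ku/\ell$, $kv/\ell$ and $12\pi D/\ell^3$. That formula is thereby confirmed for transparent surfaces, including its absorption terms. For $z_0>0$ it is incomplete.

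\subsection{Wire between two mirrors}

Take $Q=\kappa=\Omega=0$, with extrapolation lengths $z_1$ and $z_2$. In units of $L+z_1+z_2$ the wire occupies $\zeta_1<x<1-\zeta_2$, where $\zeta_i=z_i/(L+z_1+z_2)$. Then $v=1-u=x$, and $D(x,y)=x(1-y)$ for $x<y$.

Let $s=\zeta_1\delta(x-\zeta_1)+\zeta_2\delta(x-1+\zeta_2)$, and let $\eta=\mu-2/3$ on each surface. The vertices are
\begin{equation}
-V=1+s/3-\eta s,\qquad W^{uu}=W^{vv}=-W^{uv}=2(1+s/3)+\eta s .
\end{equation}
With the scalar product $(f,g)=\Tr DfDg$, it follows that
$C_a+C_b+C_c=12\|1+s/3\|^2+6\|\eta s\|^2$. The required integrals are
\begin{align}
(1,1)&=\frac1{90}-\frac23\sum_i\int_0^{\zeta_i}x^2(1-x)^3dx+\frac29\zeta_1^3\zeta_2^3,\nonumber\\
(1,s)&=\frac13\sum_i\zeta_i^3(1-\zeta_i)^3-\frac23\zeta_1^3\zeta_2^3,\qquad
(s,s)=\sum_i\zeta_i^4(1-\zeta_i)^2+2\zeta_1^3\zeta_2^3 .
\end{align}
Writing $f(\zeta)=5\zeta^4-4\zeta^5$, we obtain
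\begin{align}\label{wire}
C={}&\frac2{15}\big[1-f(\zeta_1)-f(\zeta_2)\big]
+6\Big[\sum_i\eta_i^2\zeta_i^4(1-\zeta_i)^2+2\eta_1\eta_2\zeta_1^3\zeta_2^3\Big]\nonumber\\
&+4\sum_i(\mu_i-\mu_i')\zeta_i^4(1-\zeta_i).
\end{align}

Two known results provide checks. A single ballistic constriction has $\zeta_2=0$ and $\mu_1=\mu_1'=1$. It gives $C=\frac2{15}(1-6\zeta_1^5+5\zeta_1^6)$, as in Ref.~\cite{bm}. A cavity with two equal barriers of transmission $\tau$ has $\zeta_i=1/2$, $\mu=\tau$ and $\mu'=\tau^2$. It gives $C=[1+(1-\tau)^2]/8$, as in Refs.~\cite{iwz,bb}.

For two equal strong mirrors, $\mu=\mu'=0$ and $\zeta=z_0/(L+2z_0)$. The full result and its bulk part are
\begin{align}
C&=\frac2{15}+4\zeta^4-\frac{48}5\zeta^5+\frac{32}3\zeta^6,\\
C_{\rm bulk}&=\frac2{15}-\frac{16}3\zeta^3+12\zeta^4-\frac{48}5\zeta^5+\frac{16}3\zeta^6 .
\end{align}
The surface vertices cancel the negative cubic term. Since $dC/d\zeta=16\zeta^3(1-3\zeta+4\zeta^2)>0$, the variance grows with the reflectivity. At $z_0=L$ it is $0.158$, against $0.052$ from Eq.~(\ref{bulk}). For $z_0\gg L$ it reaches the double-barrier value $1/4$ \cite{mb}, while Eq.~(\ref{bulk}) tends to zero.

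For general surfaces, the last two terms of Eq.~(\ref{wire}) are non-negative. The function $f(\zeta)$ is the probability that at least four of five uniform points in $[0,1]$ fall in a given interval of length $\zeta$. Hence $f(\zeta_1)+f(\zeta_2)\le f(\bar\zeta)$ with $\bar\zeta=\zeta_1+\zeta_2$. Using $t=g_0(1-\bar\zeta)$, we find
\begin{equation}
C_3\ge\frac2{15g_0^2}\,(1+2\bar\zeta+3\bar\zeta^2+4\bar\zeta^3).
\end{equation}
Every pair of mirrors therefore raises the relative fluctuations of a lossless wire.

\subsection{Wide slab}\label{slab}

At large $Q$ the diffuson decays over the distance $1/Q$. Terms with at least one vertex in the bulk are then $O(Q^{-3})$. On a surface the diffuson is $D_s=z_0/(1+Mz_0)$, up to exponentially small corrections. Equation (\ref{cont}) gives
\begin{equation}\label{largeQ}
F(Q)=\sum_{z=0,L}z_0^2(u'v')^2\Big[4(1-\mu)^2\re D_s^2+2\mu^2|D_s|^2+4(\mu-\mu')z_0\re D_s\Big]+O(Q^{-3}).
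\end{equation}
All coefficients are non-negative, and $4(1-\mu)^2+2\mu^2\ge4/3$. In three dimensions the sum over $Q$ therefore diverges at least logarithmically for every reflecting surface. The cancellation of short-distance divergences found in the bulk \cite{rnv} does not extend to the boundary.

The sum is cut off at a momentum $Q_c$. In the network this is the inverse cell size, and in a real medium it is of order $1/\ell$. Consider a lossless slab of area ${\cal A}$ with two strong mirrors, and let $L^{-2},z_0^{-2}\ll\Omega\ll Q_c^2$. Then $D_s\simeq1/M$, and
$\int d^2Q\,(2\pi)^{-2}\re M^{-2}\simeq(4\pi)^{-1}\ln(Q_c^2/\Omega)$. This gives
\begin{equation}
C(\Omega)\simeq\frac{{\cal A}}{(L+2z_0)^4}\left[\frac{2z_0^2}{\pi}\ln\frac{Q_c^2}{\Omega}+O\Big(\frac{L+z_0}{\sqrt\Omega}\Big)\right].
\end{equation}
The bulk contribution decays as $\Omega^{-1/2}$, whereas the surface leaves a logarithmic tail. The slope of this tail against $\ln\Omega$ does not depend on the cutoff.

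\section{Discussion and outlook}

We have obtained the conductance correlation for general shape, absorption and surface transmission. The origin of the surface terms is simple. A mirror takes up a finite part of the drop in the diffuse intensity, so fluctuations of the transport through it matter as much as those in the bulk. The same mechanism is known for a tunnel junction in a metal wire \cite{oud}. The extrapolation length fixes only the first moment of the surface transmissions, while the fluctuations also involve the second and third.

Absorption can make the variance of $T$ exponentially small, but Eq.~(\ref{floor}) shows that it must then lower the mean as well. The relative fluctuations never fall below a fixed multiple of $1/g_0$. The power of $g_0$ is optimal, since the bare wire has $C_3=2/(15g_0^2)$. The constants are not claimed to be optimal, and finding the best ones is an open variational problem.

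Equation (\ref{main}) and the Gaussian statistics were proved for the network, in the stated order of limits. The bounds are exact consequences of its diffusion limit, Eq.~(\ref{cont}). Their use for a particular optical medium rests on the usual assumption that the diffusive regime is insensitive to the microscopic model. Scattering on scales below $\ell$ is not described, so the cutoff-dependent constant in a reflecting slab remains specific to the material.

The surface vertices could be tested in a weakly absorbing microwave waveguide closed by two partially transmitting walls. With $z_0\approx L$ and small channel transmissions, the predicted variance is three times that of the bulk theory.

\end{document}
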